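\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\arsinh}{arsinh}

\title{The near-horizon limit of fully localized M5-brane intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed-form supergravity solution for $n$ M5-branes crossing a stack of $N>n$ M5-branes, in the near-horizon region of the stack. Neither set of branes is smeared. The sources are delta functions and the metric is analytic everywhere else. We then prove that this solution is the decoupling limit of every asymptotically flat solution in which the stack is crossed by an algebraic curve of degree $n$ with no end parallel to it. The $AdS_5$ factor is derived rather than assumed, and the limit does not depend on the positions, angles or shape of the crossing branes. For $n\ge N$ the limit also exists and is explicit, but the crossing branes are no longer localized in it.
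\end{abstract}

\section{Introduction}

The gravity dual of a theory living on branes is obtained from the near-horizon limit of the geometry that the branes produce \cite{Maldacena}. For a single stack this limit can be taken explicitly. For intersecting branes the asymptotically flat geometry is not available in closed form. One therefore usually searches for solutions with an $AdS$ factor and assigns branes to them afterwards.

The case relevant to ${\cal N}=2$ theories in four dimensions is that of M5-branes on a holomorphic curve in $\CC^2$ \cite{Witten}. Fayyazuddin and Smith \cite{FS} reduced it to one non-linear equation for a K\"ahler potential. They found a near-horizon solution with one set of branes smeared (see also \cite{ITY,Youm,Loewy}) and posed the problem of removing the smearing. The equation was studied perturbatively in \cite{GKMT,Lunin}. An exact solution was given in \cite{FS2}, but it contains fractional powers $|s-s_a|^{4/N}$. At large $N$ its metric is singular on the planes $s=s_a$, even at a finite transverse distance from the branes.

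Much more is known once an $AdS_5$ factor is imposed. The general solution is that of \cite{LLM}, and it lies in the class of \cite{FS}, as shown in \cite{GMMW}. With an extra U(1) symmetry it is determined by a line charge \cite{Ward,GM}. Line charges describing codimension-two defects in $AdS_7\times S^4$ appear in \cite{GKR}. Recently Bena, Dulac, Toulikas and Warner \cite{BDTW} wrote many $AdS$ solutions in brane coordinates, including defect solutions of an M5-KKM-M5$'$ system with the M5$'$-branes smeared on a circle. In these works scale invariance is an ansatz. To our knowledge it has not been shown that an asymptotically flat M5-brane intersection approaches any of the resulting solutions, nor which one it approaches.

In this paper we answer both questions when one component of the curve is a flat stack of $N$ branes. In section~\ref{sec:sol} we construct an elementary potential $\Psi_*$. For $n<N$ we show that it describes $n$ branes crossing the stack, globally on $\CC^2\times\RR^3$ and with no smearing. In section~\ref{sec:lim} we prove that asymptotically flat solutions converge to $\Psi_*$ in the decoupling limit, for all $n$ and $N$. We also show that the threshold $n<N$ is sharp.

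The linearization we use is Ward's, and locally our metric belongs to the family of Gaiotto and Maldacena. We claim no novelty for its local form, and we have not compared it with the individual examples in appendix~G of \cite{BDTW}. The new results are the global identification of the sources, the convergence theorem and the threshold. An infrared loss of memory of a similar kind was studied for branes on compact curves in \cite{ABBR}.

\section{The source equation}

Let $z=(v,s)\in\CC^2$ and let $r$ be the radius in the overall transverse $\RR^3$. It is shown in \cite{FS} that a K\"ahler metric $g_{i\bar j}=\partial_i\partial_{\bar j}K$, with determinant $g$, gives a supersymmetric solution
\begin{equation}
ds^2=H^{-1/3}\big(dx_{3+1}^2+2g_{i\bar j}dz^id\bar z^j\big)+H^{2/3}\big(dr^2+r^2d\Omega_2^2\big),\qquad H=4g,
\label{metric}
\end{equation}
with a 4-form built from first derivatives of $g_{i\bar j}$ and $H$, provided that
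\begin{equation}
\nabla^2g_{i\bar j}+8\,\partial_i\partial_{\bar j}g=-4\pi^2l_p^3\,\delta^{(3)}(r)\,\partial_i\partial_{\bar j}\log|f|^2 .
\label{source}
\end{equation}
Here $\nabla^2$ acts on $\RR^3$ and the branes lie at $f(v,s)=0$, $r=0$. We set $8\pi l_p^3=1$ and $K=\Psi(z,r)/8r$. The integrated form of (\ref{source}) is then
\begin{equation}
\EE[\Psi]\equiv r\Psi_{rr}+\det\Psi_{i\bar j}=0\quad(r>0),\qquad \Psi|_{r=0}=\log|f|^2 .
\label{eq}
\end{equation}
Flat space is $\Psi=4r|z|^2-\frac83r^3$.

We take $f=v^Nh(v,s)$ with $N\ge1$. Here $h$ is a polynomial of total degree $n\ge1$ in which $s^n$ has coefficient one, so no end of the curve $h=0$ is parallel to the stack at $v=0$. For some $c\ge1$ we then have
\begin{equation}
h=\prod_{a=1}^n\big(s-s_a(v)\big),\qquad |s_a(v)|^2\le c\,(1+|v|^2).
\label{roots}
\end{equation}
Constant $s_a$ give the orthogonal intersection of \cite{FS}, with $s$ non-compact. Branes at angles and curved branes are also included.

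\subsection{Simple example}

For the stack alone ($n=0$) the near-horizon solution is
\[
\Psi=4r|s|^2+2N\log\big(r+\sqrt{r^2+|v|^2}\big),
\]
which is $AdS_7\times S^4$. It is fixed by the transformation
\begin{equation}
\Psi_\lambda(v,s,r)=\Psi(\lambda v,\lambda^{-1/2}s,\lambda r)-(2N-n)\log\lambda ,
\label{scale}
\end{equation}
which preserves $\EE[\Psi]=0$ for any $n$. The decoupling limit of the stack is $\lambda\to0$. It amounts to sending $l_p\to0$ with $s$, $v/l_p^3$ and $r/l_p^3$ fixed, while $h$ is kept fixed in Planck units. We will use the invariants
\[
\sigma=\log\frac{|vs|^2}{r},\quad \tau=\log|vs^2|^2,\qquad X=r|s|^2=e^{\tau-\sigma},\quad Z=\frac r{|v|}=e^{\tau/2-\sigma}.
\]
For a function $F$ of these, $F^\gamma$ denotes $F$ with $r$ replaced by $\gamma r$.

\subsection{Asymptotically flat solutions}
\label{sec:af}

We call $\Psi$ an \emph{asymptotically flat solution} if the following hold. It is $C^2$ for $r>0$, with $\Psi_{i\bar j}\ge0$ and $\EE[\Psi]=0$. It tends to $\log|f|^2$ as $r\to0$ at each point where $f\ne0$. Finally, $\Psi/|z|^2\to4r$ as $|z|\to\infty$ at each fixed $r$. No symmetry in $\CC^2$ is assumed.

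Such a $\Psi$ is concave in $r$, and this gives the first three of the following properties.
\begin{enumerate}
\item[(i)] Extended by $\log|f|^2$ at $r=0$, $\Psi$ is upper semicontinuous. Indeed, for bounded $z$ the function $\Psi+Cr$ is increasing on $(0,1]$ for some $C$. Its limit at $r=0$ is plurisubharmonic and equals $\log|f|^2$ off the curve, hence everywhere.
\item[(ii)] $\Psi\le4r|z|^2+o(|z|^2)$ uniformly for $r\le1$, by linear extrapolation from $r=1$ and $r=2$.
\item[(iii)] For each $A<4$ there is a $C$ with $\Psi\ge(1-r)\log|f|^2+r(A|z|^2-C)$ for $r\le1$. Also $\Psi\ge4r|z|^2-o(|z|^2)$ uniformly on each interval $[r_0,1]$. Both follow by linear interpolation.
\item[(iv)] Let $\varphi$ be smooth with $\varphi_{i\bar j}\ge0$. Then $\Psi-\varphi$ has no local maximum where $\EE[\varphi]<0$, and no local minimum where $\EE[\varphi]>0$. This holds because the determinant is monotone on non-negative matrices.
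\end{enumerate}

We do not prove here that $C^2$ solutions of this kind exist. However, our proof of locally uniform convergence uses only (i)--(iv), and weak solutions with these properties do exist, as follows. Let $\phi_r$ be the Poisson extension of $\log|f|^2$ to $\CC^2\times(0,\infty)$. It is plurisubharmonic in $z$, increasing and concave in $r$, and of logarithmic growth. Its complex Hessian is at most $C/r^2$, because the curve has area $O(R^2)$ in every ball of radius $R$. Hence
\[
4r|z|^2-\tfrac83r^3+\phi_r\qquad\text{and}\qquad 4r|z|^2-\tfrac83r^3+\phi_{r+\beta}+\frac{C^2r}{\beta^4}\log\Big(1+\frac\beta r\Big)
\]
have $\EE\ge0$ and $\EE\le0$ respectively, for every $\beta>0$. Define $\det$ to be zero outside the non-negative matrices. Perron's method \cite{Ishii} then gives a viscosity solution lying between the first function and the infimum over $\beta$ of the second. Its semicontinuous envelopes satisfy (iv) by definition, and (i)--(iii) because of these two bounds.

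\section{Near-horizon solution in 11 dimensions}
\label{sec:sol}

In this section $h=s^n$. We write
\[
k=\min(n,N),\qquad \ell=N-k .
\]

\subsection{Ansatz for solution}

For $\Psi=\log|f|^2+u(\sigma,\tau)$ and $vs\ne0$ we have
\begin{equation}
|vs|^2\,\EE[\Psi]=e^\sigma(u_{\sigma\sigma}+u_\sigma)+u_{\sigma\sigma}u_{\tau\tau}-u_{\sigma\tau}^2 .
\label{2d}
\end{equation}
We linearize this as in \cite{Ward,GM}. Let $V(\rho,\eta)$ be an axially symmetric harmonic function, and define
\[
y=\rho\,\partial_\rho V,\quad y'=\partial_\eta y,\quad P=\partial_\eta^2V,\quad \Delta=(2y+\rho^2P)P+y'^2 .
\]
Laplace's equation reads $\partial_\rho y=-\rho P$. Now put
\begin{equation}
e^\sigma=\frac{\rho^2}{4y},\qquad \tau=2\,\partial_\eta V,\qquad u=y+\eta\tau-2V .
\label{ward}
\end{equation}
Then $du=-y\,d\sigma+\eta\,d\tau$ and $\partial(\sigma,\tau)/\partial(\log\rho,\eta)=2\Delta/y$. Inverting the Jacobian matrix gives
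\begin{equation}
u_{\sigma\sigma}=\frac{y(\rho^2P^2+y'^2)}{\Delta},\qquad u_{\sigma\tau}=-\frac{yy'}{\Delta},\qquad u_{\tau\tau}=\frac{2y+\rho^2P}{2\Delta}.
\label{hess}
\end{equation}
The determinant is $y\rho^2P/2\Delta$ and $u_{\sigma\sigma}+u_\sigma=-2y^2P/\Delta$, so (\ref{2d}) vanishes. Wherever $y,P>0$ the function $u$ is strictly convex, $g_{i\bar j}$ is positive, and
\begin{equation}
H=\frac{\det\Psi_{i\bar j}}{16r^2}=\frac{y^2P}{8r^3\Delta}.
\label{H}
\end{equation}

The function $F(t)=\sqrt{\rho^2+t^2}-t\arsinh(t/\rho)$ is harmonic. On the quadrant $\rho,\eta>0$ we choose
\begin{equation}
V=\eta\log\frac\rho4-k\arsinh\frac\eta\rho+\frac12\big[F(\eta+\ell)-F(\eta-\ell)\big].
\label{V}
\end{equation}
Introduce spheroidal coordinates by $\rho^2=(w^2-\ell^2)\sin^2\theta$ and $\eta=w\cos\theta$, with $w>\ell$ and $0<\theta<\pi/2$. Let $D=\sqrt{\rho^2+\eta^2}=\sqrt{w^2-\ell^2\sin^2\theta}$. Since $\sqrt{\rho^2+(\eta\pm\ell)^2}=w\pm\ell\cos\theta$, we find
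\begin{equation}
y=\Big(w+\ell+\frac{kw}D\Big)\cos\theta,\qquad P=\Big(\frac{kw}{D^3}+\frac{\ell}{w^2-\ell^2\cos^2\theta}\Big)\cos\theta .
\label{yP}
\end{equation}
Both are positive. Also $y'\ge1$, and $y'$ is bounded away from $D=0$. Equations (\ref{ward}) become
\begin{equation}
4r|s|^2=y\,\frac{w-\ell}{w+\ell}\,e^{-2k/D},\qquad \frac{|v|}r=\frac{(w+\ell)\sin\theta}{y}\,e^{k/D},
\label{map}
\end{equation}
and the potential is $\Psi_*=\log|v^Ns^n|^2+u_*$, where
\begin{equation}
u_*=\Big(w-\ell-\frac{kw}D\Big)\cos\theta+k\log\frac{D+w\cos\theta}{D-w\cos\theta}+\ell\log\frac{1+\cos\theta}{1-\cos\theta}.
\label{ustar}
\end{equation}

\subsection{Regularity and sources}

We first show that (\ref{map}) can be inverted globally. Suppose that $(\sigma,\tau)$ stays in a compact set. From (\ref{map}),
\begin{equation}
4X\le y,\qquad 4|v||s|^2=(w-\ell)\sin\theta\,e^{-k/D}.
\label{prod}
\end{equation}
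So $y$, $w-\ell$ and $D\ge w-\ell$ are bounded away from zero. The first equation of (\ref{map}) then bounds $y$ from above. Thus $\rho^2=4ye^\sigma$ stays in a compact subset of $(0,\infty)$. So does $\eta$, because $\eta\le y\le\eta(1+k/D+\ell/w)$. The map from the quadrant to the $(\sigma,\tau)$-plane is therefore a proper local diffeomorphism, and hence a diffeomorphism. It follows that $\Psi_*$ is an analytic solution on the whole region $vs\ne0$, $r>0$.

\emph{The planes $v=0$ and $s=0$, for $r>0$.} Let $n<N$ and put $\nu=\sin^2\theta$. On $w\ge\ell$, $0\le\nu<1$ we have $X=(w-\ell)A_1$ and $Z^{-2}=\nu A_2$, with $A_1,A_2$ analytic and positive. On the edges $\nu=0$ and $w=\ell$ respectively,
\[
4X=(w+N)\frac{w-\ell}{w+\ell}\,e^{-2k/w},\qquad Z^{-2}=\frac{4\ell^2\nu\,e^{2k/(\ell\cos\theta)}}{(k+2\ell\cos\theta)^2}.
\]
Each increases from $0$ to $\infty$ with positive derivative. The Jacobian is triangular on the edges, so $w$ and $\nu$ are analytic functions of $X,Z^{-2}\ge0$. Since $D^2-w^2\cos^2\theta=(w^2-\ell^2)\nu$, the singular part of $u_*$ is $-n\log(w-\ell)-N\log\nu$. This cancels against $\log|f|^2$, so $\Psi_*$ is analytic in $|v|^2$, $|s|^2$ and $r$.

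The metric remains positive on these planes. Indeed
\[
r\det\Psi_{*i\bar j}=\frac{2y^2}{2y+\rho^2P+y'^2/P}
\]
stays bounded away from zero as $\rho\to0$ with $\eta$ tending to a positive value, because $\rho^2P$ and $y'$ are bounded and $P\ge k\eta/D^3$.

For $n\ge N$ the same argument applies to the edge $\nu=0$, so $\Psi_*$ is regular wherever $s\ne0$ and $r>0$. In this case $D=w$ and
\[
\Psi_*=(n-N)\log|s|^2+N\log\frac{rw^2(1+\cos\theta)^2}{4y}+(w-N)\cos\theta .
\]
Let $s\to0$ with $v\neq0$ and $r$ fixed. If $w$ stayed away from zero, (\ref{prod}) would give $\theta\to0$, and then (\ref{map}) would give $|v|/r\to0$. So $w\to0$. The second equation of (\ref{map}) now forces $\theta\to0$, and $\Psi_*\to-\infty$.

\emph{The locus $r=0$, for $vs\ne0$.} This is the edge $\theta=\pi/2$. Near it, $|v||s|^2$ is even in $\cos\theta$ by (\ref{prod}). On the edge it increases from $0$ to $\infty$ with positive $w$-derivative. The function $Z$ is odd in $\cos\theta$ and has a simple zero. Hence $w$ is analytic and even in $r$, while $\cos\theta$ is analytic and odd.

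Since $u_*$ is odd in $\cos\theta$, it vanishes at $r=0$ and $u_*/r$ is analytic in $r^2$. So $g_{i\bar j}$ is analytic across the origin of $\RR^3$. It is positive there by (\ref{H}), because $y$, $P$ and $r$ all vanish to first order and $y'\ge1$.

\emph{The sources.} Let $n<N$. For each $z$ with $vs\ne0$ we have just shown that $K=\log|f|^2/8r+\text{smooth}$. As a distribution on $\RR^3$ it therefore obeys
\begin{equation}
\nabla^2K+8g=-\tfrac\pi2\,\delta^{(3)}(r)\log|f|^2 .
\label{dist}
\end{equation}
Since $r\partial_ru_*=y>0$, we have $\log|f|^2\le\Psi_*(z,r)\le\Psi_*(z,1)$ for $r\le1$. Moreover
\[
16\int_0^1Hr^2\,dr=-\int_0^1r\,\partial_r^2u_*\,dr\le u_*(z,1),
\]
and the right side is locally integrable in $z$. So $K$ and $g$ are locally integrable on $\CC^2\times\RR^3$, and by Fubini's theorem (\ref{dist}) holds on the whole space.

The positive matrix $g_{i\bar j}$ is locally integrable too, since its integral against a test function of $z$ is $O(1/r)$. Applying $\partial_i\partial_{\bar j}$ to (\ref{dist}) gives (\ref{source}). There are no further sources, in particular none at the intersection point.

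\subsection{Some bounds}

We collect the properties of $\Psi_*$ needed later. They hold for all $n$ and $N$. By (\ref{yP}), $\eta\le y\le\min(k+2\eta,N+\eta)$. The derivatives of $\Psi_*$ with respect to $\log r$, $\log|v|^2$ and $\log|s|^2$ are
\[
y,\qquad N+\eta-y,\qquad n+2\eta-y ,
\]
and all three are non-negative. So $\Psi_*$ extends by monotone limits to an upper semicontinuous function on $\CC^2\times[0,\infty)$, equal to $\log|f|^2$ at $r=0$.

The second derivative in this list is at most $N$, and the third is at most $n+\eta$. By (\ref{map}) and $D,w,y\ge\eta$, we have $\eta\le(4+\epsilon)X+C_\epsilon$ for every $\epsilon>0$. Integrating from $|v|=|s|=1$ gives
\begin{equation}
\Psi_*\le(4+\epsilon)r|s|^2+C_\epsilon\log(2+|z|)\qquad(r\le1).
\label{growth}
\end{equation}
Integrating $r\partial_ru_*=y\ge4X$ gives $u_*\ge0$ and
\begin{equation}
u_*^\gamma\ge u_*^\mu+4(\gamma-\mu)X\qquad(\gamma>\mu>0).
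\label{mono}
\end{equation}

Finally, let $m=\max(1,Z)$ and $Y=2+|\sigma|+|\tau|$, and define
\[
T=2N\log m+k\log^+\frac{Z^2}{m^2X}.
\]
This is the maximum of $\eta\tau-y\sigma$ over the four pairs
\[
(y,\eta)=(0,0),\quad(k,0),\quad(k+2\ell,\ell),\quad(2N,N).
\]
Each pair is a limit of values taken by $(y,\eta)$ on the quadrant, the first as $\eta\to0$ and the others as $\rho\to0$. The convex function $u_*$ lies above its tangent planes, so for every $\epsilon>0$
\begin{equation}
u_*\ge T-\epsilon Y-C_\epsilon .
\label{Tlow}
\end{equation}

\subsection{The $AdS_5$ metric}

Let $U^2=r/y$, $\chi_1=\arg(vs)$ and $\chi_2=\arg(vs^2)$. The K\"ahler metric is $1/8r$ times the Hermitian form (\ref{hess}), evaluated on
\[
d\log(vs)=\frac{d\rho}\rho+\frac{dU}U+i\,d\chi_1,\qquad d\log(vs^2)=y'\frac{d\rho}\rho+P\,d\eta+i\,d\chi_2 .
\]
Substituting into (\ref{metric}), the cross terms among $dU$, $d\rho$ and $d\eta$ cancel, and
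\begin{align*}
ds^2=\frac18\Big(\frac{y\Delta}P\Big)^{1/3}\bigg[&4\Big(4U^2dx_{3+1}^2+\frac{dU^2}{U^2}\Big)+\frac{2yP}\Delta d\Omega_2^2+\frac{2P}y(d\rho^2+d\eta^2)\\
&+\frac{4\rho^2P}{2y+\rho^2P}d\chi_1^2+\frac{2(2y+\rho^2P)}{y\Delta}\Big(d\chi_2-\frac{2yy'\,d\chi_1}{2y+\rho^2P}\Big)^2\bigg].
\end{align*}
This is the metric of \cite{GM} for the line charge
\begin{equation}
y|_{\rho=0}=\min(n+2\eta,\;N+\eta).
\label{line}
\end{equation}

The internal space has two ends, $D\to\infty$ and $D\to0$. Both are at infinite distance, since the coefficient of $d\rho^2+d\eta^2$ is of order $D^{-2}$ there. At large $D$ we recover $AdS_7\times S^4$ with $N$ units of flux. At small $D$ the term $-k\arsinh(\eta/\rho)$ dominates. On its own it gives $\rho^2=4(k^2-y^2)/\tau^2$, which is the solution of \cite{MN} for $k$ branes on a hyperbolic cusp.

\subsection{Summary of solution}

\textbf{Theorem 1.} \emph{For $n<N$, equations (\ref{yP})--(\ref{ustar}) define a K\"ahler metric which is analytic and positive on $\CC^2\times\RR^3$ away from $\{vs=0,\ r=0\}$. On the whole space it satisfies}
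\begin{align*}
\nabla^2g_{v\bar v}+8\partial_v\partial_{\bar v}g&=-4\pi^3l_p^3\,N\,\delta^{(3)}(r)\delta^{(2)}(v),\\
\nabla^2g_{s\bar s}+8\partial_s\partial_{\bar s}g&=-4\pi^3l_p^3\,n\,\delta^{(3)}(r)\delta^{(2)}(s),\\
\nabla^2g_{v\bar s}+8\partial_v\partial_{\bar s}g&=0 .
\end{align*}
\emph{For $n\ge N$ the same formulas give a metric on $s\ne0$ which is independent of $n$, and $\Psi_*\to-\infty$ as $s\to0$ at every $r>0$.}

\section{Decoupling limit}
\label{sec:lim}

Let $\Psi$ be an asymptotically flat solution for a general $h$, and put $u=\Psi-\log|f|^2$. We must show that $u-u_*\to0$ as $r\to0$, uniformly for $(\sigma,\tau)$ in compact sets. In this limit $|v|\sim r$, $|s|\sim r^{-1/2}$ and $h/s^n\to1$, and the symbol $o(1)$ will refer to it. We first trap $u$ between two crude bounds and then remove the gap with the maximum principle.

\subsection{Upper bound}

For $\alpha\ge c$, $\beta>0$ and $r\le2$, let $R^2=(r+\beta)^2+|v|^2$ and
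\begin{align*}
\overline\Psi={}&4r|z|^2+n\log\big[(1+\alpha^{-1})(\alpha^2+|s|^2+c\alpha|v|^2)\big]+2N\log(r+\beta+R)\\
&+\frac{nNr}{2\alpha^2\beta^2}\log\Big(1+\frac\beta r\Big)+(8+n)^2\,r\log\frac2r .
\end{align*}
By (\ref{roots}), $|s-s_a|^2\le(1+\alpha^{-1})(|s|^2+\alpha|s_a|^2)$, and so $\overline\Psi\ge\log|f|^2$ at $r=0$. Put $q=N(r+\beta)/2R^3$, so that $q\le N/[2(r+\beta)^2]$. Then
\begin{gather*}
0\le\overline\Psi_{i\bar j}\le\operatorname{diag}\big(4r+n+q,\ 4r+n\alpha^{-2}\big),\\
r\overline\Psi_{rr}=-4rq-\frac{nN}{2\alpha^2(r+\beta)^2}-(8+n)^2 .
\end{gather*}
Hence $\EE[\overline\Psi]\le0$. Since $\overline\Psi_{rr}<0$, the same is true of $\overline\Psi(z,\kappa r)$ on $r\le1$, for any $1<\kappa\le2$.

We have $\overline\Psi(z,\kappa)\ge4\kappa|z|^2$. By (ii) there is therefore a constant $C$, independent of $\alpha$ and $\beta$, with $\Psi(z,1)\le\overline\Psi(z,\kappa)+C$. For $0<\epsilon<1$ consider
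\[
\varphi=\overline\Psi(z,\kappa r)+Cr+\epsilon|z|^2+\epsilon C'r\log(1/r).
\]
If $C'$ exceeds $1+\sup\operatorname{tr}\overline\Psi_{i\bar j}$, then $\EE[\varphi]<0$. By (i) and (ii), $\Psi-\varphi$ is upper semicontinuous on $0\le r\le1$, non-positive at $r=0$ and $r=1$, and tends to $-\infty$ as $|z|\to\infty$. So (iv) gives $\Psi\le\varphi$. Letting $\epsilon\to0$, we get $\Psi\le\overline\Psi(z,\kappa r)+Cr$.

This holds for all $\alpha$ and $\beta$, so at each point we may take $\alpha=a|s|$ and $\beta=b|v|$. For any fixed $a,b>0$ the result is
\begin{equation}
u\le B_{ab}^\kappa+o(1),
\label{upper}
\end{equation}
where
\[
B_{ab}=4X+n\log(1+a^2)+2N\arsinh(Z+b)+\frac{nNZ^2}{2a^2b^2X}\log\Big(1+\frac bZ\Big).
\]
We write $B=\inf_{a,b}B_{ab}$. The argument also applies to $\Psi_*$, which satisfies (ii) by (\ref{growth}) and is a smooth solution wherever it is finite and $r>0$. Letting $\kappa\to1$ then gives
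\begin{equation}
u_*\le B .
\label{uB}
\end{equation}

To estimate $B$, put $t=\sqrt Y\max\big(1,Z/(m\sqrt X)\big)$. Take $(a,b)=(t,m)$ if $n\le N$, and $(a,b)=(1,tm)$ otherwise. In both cases $a^2b^2\ge YZ^2/X$ and $\log(1+b/Z)\le CY$, so the last term of $B_{ab}$ is bounded. The two middle terms sum to at most $2k\log t+2N\log m+C$. Thus
\begin{equation}
B\le4X+T+C\log Y .
\label{Tup}
\end{equation}

\subsection{Lower bound}

Fix $0<\kappa<1$ and choose $0<\mu<1/n$ with $4\kappa+10c\mu<4$. Let $d(v)$ be a non-zero polynomial vanishing at the branch points of the roots $s_a(v)$. For $r_0\le r\le1$ put $\vartheta=\mu(\sqrt r-\sqrt{r_0})^2$ and
\[
\underline\Psi=4\kappa r|z|^2+\frac1n\sum_a\Psi_*\big(v,s-s_a(v),\vartheta(r)\big)+r_0\log|d|^2 .
\]
This function is single-valued and upper semicontinuous. For $r>r_0$ it is smooth wherever it is finite.

Let $\delta_a>0$ be the determinant of the complex Hessian of the $a$th term $\Psi_*(v,s-s_a,\vartheta)$. The shift of $s$ has unit Jacobian. Also $r\vartheta'^2=\mu\vartheta$, $\vartheta''>0$ and $\partial_r\Psi_*>0$. So $r\partial_r^2$ of this term is at least $-\mu\delta_a$. The determinant is superadditive on non-negative matrices, and therefore
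\[
\EE[\underline\Psi]\ge\Big(\frac1{n^2}-\frac\mu n\Big)\sum_a\delta_a>0 .
\]

By (\ref{roots}) and (\ref{growth}) with $\epsilon=1$,
\[
\underline\Psi\le(4\kappa+10c\mu)r|z|^2+C\log(2+|z|).
\]
At $r=r_0$ we have $\underline\Psi=\log|f|^2+r_0(4\kappa|z|^2+\log|d|^2)$. Property (iii) now gives a constant $C$, independent of $r_0$, such that $\underline\Psi-Cr-\Psi\le0$ at $r=r_0$ and at $r=1$. It also shows that this difference tends to $-\infty$ as $|z|\to\infty$. By (iv) the difference is non-positive throughout. Letting $r_0\to0$ and subtracting $\log|f|^2$, we obtain
\begin{equation}
u\ge4\kappa X+u_*^\mu-o(1).
\label{lower}
\end{equation}

\subsection{The gap between the bounds}

Fix any $0<\kappa'<\kappa$ and $\mu,\delta>0$, and put $\Gamma=B^{\kappa'}-4\kappa X-u_*^\mu$. We claim that for all large $\tau_0$ and every $\epsilon>0$ there are rectangles ${\cal R}=[-\sigma_1,\sigma_1]\times[\tau_1,\tau_0]$, with $\sigma_1$ and $-\tau_1$ as large as we like, such that
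\begin{equation}
\Gamma<\delta+\epsilon(\tau_0-\tau)\qquad\text{on }\partial{\cal R}.
\label{gap}
\end{equation}
We treat the sides in turn.

For the side $\tau=\tau_0$, use $\arsinh t\le t$, $\log(1+t)\le t$ and $Z=Xe^{-\tau/2}$ to get
\[
B_{ab}^{\kappa'}\le4\kappa'X+n\log(1+a^2)+2Nb+\Big(2N\kappa'X+\frac{nN}{2a^2b}\Big)e^{-\tau/2}.
\]
Taking $a,b$ small and then $\tau_0$ large gives $\Gamma<\delta$ for all $\sigma$.

For the side $\tau=\tau_1$, note that $T$ is Lipschitz in $(\sigma,\tau)$. So (\ref{Tlow}) and (\ref{Tup}) give, for every $\epsilon_1>0$,
\begin{equation}
\Gamma\le-4(\kappa-\kappa')X+\epsilon_1Y+C_{\epsilon_1}.
\label{Gam}
\end{equation}
If $\tau<0$ and $\sigma\le|\tau|$, then $Y\le2+2|\tau|+X$. So $\Gamma\le o(|\tau|)$ as $\tau\to-\infty$, uniformly in this range of $\sigma$. If $\sigma\ge|\tau|$, we use that $B$ is non-increasing in $\sigma$. At $\sigma=|\tau|$ we have $T=0$ and $X\le1$, so $\Gamma\le B^{\kappa'}=O(\log|\tau|)$ by (\ref{Tup}). Hence (\ref{gap}) holds on the whole line $\tau=\tau_1$ once $-\tau_1$ is large.

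Finally let $\tau_1\le\tau\le\tau_0$. As $\sigma\to-\infty$, $X$ grows exponentially and $\Gamma\to-\infty$ by (\ref{Gam}). As $\sigma\to+\infty$, $B_{ab}^{\kappa'}$ tends uniformly to $n\log(1+a^2)+2N\arsinh b$, which is arbitrarily small. This proves the claim.

\subsection{Convergence}

First let $1<\gamma\le2$. Choose $1<\kappa'<\kappa<\gamma$ and $\mu=\gamma-\kappa$. Then $4\kappa X+u_*^\mu\le u_*^\gamma$ by (\ref{mono}). By compactness, finitely many pairs $(a,b)$ suffice in (\ref{gap}). So by (\ref{upper}), for small $r$,
\[
u<u_*^\gamma+2\delta+\epsilon(\tau_0-\tau)\qquad\text{over }\partial{\cal R}.
\]
Next let $0<\gamma<1$. Choose $\kappa'=\gamma<\kappa<1$, with $\mu$ as in (\ref{lower}). Then (\ref{uB}), (\ref{gap}) and (\ref{lower}) give, for small $r$,
\[
u>u_*^\gamma-2\delta-\epsilon(\tau_0-\tau)\qquad\text{over }\partial{\cal R}.
\]

We treat the two cases together, with the upper sign for $\gamma>1$. Choose $r_1$ so that the relevant inequality holds for $r\le r_1$. We may also assume that $f\ne0$ and that $\pm u$ is bounded above on the region $(\sigma,\tau)\in{\cal R}$, $0<r\le r_1$. On this region define
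\[
\varphi=\log|f|^2+u_*^\gamma\pm\big[2\delta+\epsilon(\tau_0-\tau)+Cr+\epsilon_2\log(r_1/r)\big].
\]
Since $\tau$ is pluriharmonic and independent of $r$,
\[
r\,\EE[\varphi]=(1-\gamma)\,r\det(u_*^\gamma)_{i\bar j}\pm\epsilon_2 .
\]
Here $r\det(u_*^\gamma)_{i\bar j}$ is a positive continuous function on ${\cal R}$. So $\pm\EE[\varphi]<0$ for small $\epsilon_2>0$.

The function $\pm(\Psi-\varphi)$ is negative over $\partial{\cal R}$. It is negative at $r=r_1$ if $C$ is large, and it tends to $-\infty$ as $r\to0$. By (iv) it is non-positive everywhere. Letting $\epsilon_2\to0$, we obtain
\[
\pm(u-u_*^\gamma)\le2\delta+\epsilon(\tau_0-\tau)+Cr\qquad\text{over }{\cal R},\quad r\le r_1 .
\]
Given a compact set in the $(\sigma,\tau)$-plane, take $\gamma$ near $1$ and $\delta$ small. Then take $\tau_0$ large, then $\epsilon$ small, and finally ${\cal R}$ containing the set. This proves that $u-u_*\to0$ uniformly on the set. Equivalently, $\Psi_\lambda\to\Psi_*$ locally uniformly on $vs\ne0$, $r>0$.

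To pass from the potential to the metric we use Savin's theorem \cite{Savin}. It concerns a degenerate elliptic equation which is smooth and uniformly elliptic near its zero solution. It states that every solution which is small enough in $L^\infty$ obeys an interior $C^{2,\alpha}$ bound. The equation for $\Psi_\lambda-\Psi_*$ is of this type, with $\det$ extended as in section~\ref{sec:af}, because $\Psi_{*i\bar j}>0$. Schauder estimates then bound all derivatives, so the convergence is smooth.

The upper half of this argument used only (i), (ii) and (iv). If $h=s^n$ and $\Psi_\lambda=\Psi$ for all $\lambda$, it gives $\Psi\le\Psi_*$.

\subsection{Summary of the limit}

\textbf{Theorem 2.} \emph{Let $f=v^Nh$ with $h$ as in (\ref{roots}), and let $\Psi$ be any asymptotically flat solution. As $\lambda\to0$, $\Psi_\lambda$ converges to $\Psi_*$ with all derivatives on compact subsets of $\{vs\ne0,\ r>0\}$. Hence the metric and the 4-form converge there, to a limit which depends on $h$ only through its degree. For the weak solutions of section~\ref{sec:af} the potentials converge locally uniformly.}

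\medskip\noindent
\textbf{Corollary.} \emph{Let $f=v^Ns^n$. Consider solutions of (\ref{eq}) which are $C^2$ for $r>0$ with $\Psi_{i\bar j}\ge0$, are invariant under (\ref{scale}), and satisfy the growth bound (ii). If $n<N$, then $\Psi_*$ is the largest of them. If $n\ge N$, there are none.}

\medskip
The last statement follows because $\Psi\le\Psi_*$, and $\Psi_*\to-\infty$ as $s\to0$.

\section{Conclusions}

We have found the near-horizon geometry of a stack of $N$ M5-branes crossed by $n$ others, with no smearing. It is given by the elementary formulas (\ref{map}) and (\ref{ustar}). We have also derived it from asymptotically flat boundary conditions, which single out the line charge (\ref{line}) among all those allowed by the $AdS_5$ ansatz. The crossing branes survive as localized sources exactly when $n<N$. Otherwise the plane $s=0$ recedes down the cusp at every $r$.

For $n<N$ and $\eta\ge1$, the density (\ref{line}) agrees with the one that the rules of \cite{GM} assign to the partition $[N-n,1^n]$. It is therefore natural to read the solution as the corresponding codimension-two defect of the $(2,0)$ theory, with $n\ge N$ giving the full puncture. This is an interpretation, and none of the proofs depends on it.

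Several questions remain. We have not addressed the smoothness of the asymptotically flat weak solutions, and convergence was proved only away from the planes $vs=0$. We have also kept $s$ non-compact and the separations of the crossing branes fixed in Planck units, so that they merge in the limit. The conformal quivers of \cite{FS} at finite coupling need a periodic $s$ and separations that survive the limit. That case has no rotational symmetry in $s$, so the linearization used here does not apply to it.

\end{document}
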